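# Well-posedness, inviscid limit and long-time behaviour of the Groma–Csikor–Zaiser dislocation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Jazar and Monneau constructed smooth solutions of a viscous regularization of the Groma–Csikor–Zaiser model of dislocations in a channel. We treat the unregularized model under an arbitrary constant stress. For positive initial densities we prove global existence, uniqueness and Lipschitz dependence on the data, although smooth solutions can break down. The regularized solutions converge at the optimal rate $\sqrt\varepsilon$. Solutions relax exponentially to equilibria with boundary layers. The equilibrium depends on the initial state, and the limits $\varepsilon\to0$ and $t\to\infty$ do not commute.

## 1. Introduction

### 1.1 The model

Let $I=(0,1)$ and let $\tau\in\mathbb R$ be the applied stress. Let $\theta^\pm\ge0$ be the densities of positive and negative dislocations, each of mass $1/2$. Put $u=\theta^+-\theta^-$ and $k=\theta^++\theta^-$. The equations are
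$$
\theta^\pm_t=(\varepsilon\theta^\pm_x\pm v\theta^\pm)_x,\qquad v=\frac{u_x}{k}-\tau, \tag{1.1}
$$
with zero flux on $\partial I$. **The physical model [1] is the case $\varepsilon=0$.**

Write $u=\rho_x$, $k=\kappa_x$ and $U=(\rho,\kappa)$, with
$$
\rho(0,t)=\rho(1,t)=\kappa(0,t)=0,\qquad \kappa(1,t)=1. \tag{1.2}
$$
For $\varepsilon>0$ the system becomes
$$
\kappa_t=\varepsilon\kappa_{xx}+\frac{\rho_x\rho_{xx}}{\kappa_x}-\tau\rho_x,\qquad \rho_t=(1+\varepsilon)\rho_{xx}-\tau\kappa_x, \tag{$P_\varepsilon$}
$$
and for $\varepsilon=0$ it becomes
$$
\kappa_t\kappa_x=\rho_t\rho_x,\qquad \rho_t=\rho_{xx}-\tau\kappa_x. \tag{$P_0$}
$$

### 1.2 Previously known results

Call a datum *$\varepsilon$-regular* if it is smooth on $\bar I$, satisfies (1.2) and $\kappa_x>|\rho_x|$ on $\bar I$, and satisfies $(1+\varepsilon)\theta_x^\pm=\pm\tau\theta^\pm$ on $\partial I$. We use the main theorem of the source paper.

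**Theorem 0 (Ibrahim–Jazar–Monneau [2]).** *For $\varepsilon>0$ and an $\varepsilon$-regular datum, $(P_\varepsilon)$ with (1.2) has a unique global solution that is smooth on $\bar I\times(0,\infty)$ and belongs to $C^{3+\alpha,(3+\alpha)/2}(\bar I\times[0,T])$ for all $T>0$ and $\alpha\in(0,1)$. It satisfies $\kappa_x>|\rho_x|$.*

The lower bound for $\kappa_x$ in [2] is triple exponential in time and depends on $\varepsilon$. For $(P_0)$, the best results I know are these.

- For $\tau=0$ the equation for $\rho$ decouples, and Ibrahim [4] proved existence and uniqueness.
- For general $\tau$, Ibrahim, Jazar and Monneau [3] obtained a solution with continuous $\kappa$ as a subsequential limit of regularized solutions. The first equation holds in the viscosity sense.

Related work, such as [10], concerns models without the term $u_x/k$. For $(P_0)$ with $\tau\ne0$, I know of no earlier result on uniqueness, stability, boundedness of the densities, convergence rates or long-time behaviour. This account of the literature is from memory.

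### 1.3 New results

Throughout, $\|\cdot\|$ is the $L^\infty$ norm and $\|U\|=\|\rho\|+\|\kappa\|$. Set
$$
J=\rho_t,\qquad w=k^2-u^2=4\theta^+\theta^- .
$$
Let $X$ be the set of $U\in W^{2,\infty}(I)\times W^{1,\infty}(I)$ satisfying (1.2) and $\kappa_x\ge|\rho_x|$. Define
$$
M(U)=\|\rho_{xx}\|+\|\kappa_x\|,\qquad m(U)=\operatorname*{ess\,inf}_I w .
$$
Let $X_+=\{U\in X:m(U)>0\}$. For $m_0>0$, let $X(M_0,m_0)=\{U\in X:M(U)\le M_0,\ m(U)\ge m_0\}$.

**Definition.** A *solution of $(P_0)$* is a pair $U$, Lipschitz on $\bar I\times[0,T]$ for every $T$, such that:

- (1.2) holds and $\kappa_x\ge|\rho_x|$ a.e.;
- the second equation holds in distributions;
- if $\psi\in C^1$ and $\kappa-\psi$ has a local maximum (respectively minimum) at a point of $I\times(0,\infty)$, then $\psi_t\psi_x\le\rho_t\rho_x$ (respectively $\ge$) there.

The second equation forces $\rho\in C^1$ for $t>0$ (see Section 2), so the last condition makes sense.

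**Theorem 1 (well-posedness).** *Let $\tau\in\mathbb R$.*

*(a) Every $U^0\in X$ has a solution of $(P_0)$ such that $|\kappa_t|\le|\rho_t|$ a.e. and, for all $t\ge0$,*
$$
M(U(t))\le C(\tau,M(U^0)),\qquad m(U(t))\ge e^{-\tau^2t/2}\,m(U^0).
$$
*Its densities solve (1.1) weakly with $\varepsilon=0$, where $v\theta^\pm:=0$ on $\{k=0\}$.*

*(b) If $U^0\in X_+$, there is no other solution with datum $U^0$.*

*(c) For data $U^0,\tilde U^0\in X(M_0,m_0)$,*
$$
\sup_{t\le T}\|U(t)-\tilde U(t)\|\le C(\tau,M_0,m_0,T)\,\|U^0-\tilde U^0\|.
$$

**Theorem 2 (inviscid limit).** *Let $0<\varepsilon\le1$ and $U^0,U^{0,\varepsilon}\in X(M_0,m_0)$. Suppose that $U^{0,\varepsilon}$ is $\varepsilon$-regular and $\varepsilon\|\kappa^{0,\varepsilon}_{xx}\|\le M_0$. Then the solutions of $(P_\varepsilon)$ and $(P_0)$ satisfy*
$$
\sup_{t\le T}\|U^\varepsilon(t)-U(t)\|\le C(\tau,M_0,m_0,T)\big(\|U^{0,\varepsilon}-U^0\|+\sqrt\varepsilon\big).
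$$
*The exponent $1/2$ cannot be improved in general.*

Every $U^0\in X_+$ has such approximations at distance $O(\varepsilon)$, by Lemma 5.

Let $\mathcal E=\{U\in X:\rho_{xx}=\tau\kappa_x\}$. Let $U^*_\tau\in\mathcal E\cap X_+$ be the state whose densities $\theta^\pm$ are proportional to $e^{\pm\tau x}$.

**Theorem 3 (long-time behaviour).** *Put $\mu=1+|\tau|$ and $\lambda=\mu/\cosh(\mu/2)$.*

*(a) Each solution as in Theorem 1(a) converges to some $U^\infty\in\mathcal E$, with*
$$
\|U(t)-U^\infty\|+\|u(t)-u^\infty\|\le C(\tau)\,e^{-\lambda t}\,\|\rho^0_{xx}-\tau\kappa^0_x\|.
$$
*The dislocations pile up at the walls: $\int_d^{1-d}k^\infty\,dx\le e^{-|\tau|d}$ for $0<d<1/2$.*

*(b) Every element of $\mathcal E$ is a stationary solution, and $\mathcal E\cap X_+$ is infinite dimensional. The map $U^0\mapsto U^\infty$ is uniformly continuous on $X(M_0,m_0)$ for the norm $\|\cdot\|$.*

*(c) For $\varepsilon>0$, every solution from Theorem 0 converges exponentially to $U^*_{\tau/(1+\varepsilon)}$. The limits $\varepsilon\to0$ and $t\to\infty$ therefore do not commute.*

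**Theorem 4 (Theorem 0 fails for $\varepsilon=0$).** *For every $\tau$ and every $T>0$ there are smooth data in $X_+$ whose densities are not both $C^1$ on $I\times[0,T]$. These data can be taken equal to $U^*_\tau$ near $\partial I$, and arbitrarily close to it in $W^{2,\infty}\times W^{1,\infty}$.*

The positivity assumption in Theorem 1(b) is that of [2]. When $m(U^0)=0$, I prove existence and relaxation but not uniqueness.

### 1.4 The main idea

The usual comparison argument for $\kappa_t=uJ/\kappa_x$ requires control of the difference of two fluxes $J$. For $\tau\ne0$ this costs one derivative of the difference of the two functions $\kappa$, so the argument does not close.

However, a solution $(r,z)$ of the linearization of $(P_0)$ formally satisfies
$$
\Big(\partial_t+\frac{uJ}{k^2}\partial_x\Big)\Big(z-\frac uk\,r\Big)=\frac{w}{k^3}\,(Jr_x-J_xr).
$$
The term $r_t$ has disappeared. The remaining factors $r_x$ and $J_x$ are singular integrals of bounded functions, and a commutator estimate turns their contribution into a time derivative plus a bounded error. Section 5 builds both cancellations into a test function that tolerates discontinuities of $k$.

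Doubling of variables with error $\sqrt\varepsilon$ is due to Crandall and Lions [5]. Absorbing a time derivative into the test function is inspired by Lions and Souganidis [6], and adding a corrector by Evans [7]. As I recall, [3] already uses an entropy, and obtains interior estimates from a parabolic equation with bounded drift for $\rho_x-\tau\kappa$.

## 2. Preliminaries

Let $G(x,t)$ be the heat kernel on $\mathbb R$, let $P_t$ be the heat semigroup, and put $\mathcal GF(t)=\int_0^tP_sF(t-s)\,ds$. For functions on $\mathbb R\times(0,T]$ define
$$
\|b\|_*=\|b\|+\sup_{x,x',\ 0<s\le t\le T}\frac{t^{1/3}\,|b(x,t)-b(x',s)|}{|x-x'|^{2/3}+|t-s|^{1/3}} .
$$
This norm is invariant under parabolic scaling, and $\|b_1b_2\|_*\le\|b_1\|_*\|b_2\|_*$.

We use the standard heat estimates
$$
\|\partial_x^jP_tF_0\|\le C_jt^{-j/2}\|F_0\|,\qquad \|P_tF_0\|_*\le C\|F_0\|,\qquad \|\partial_x\mathcal GF\|_*\le C\sqrt T\,\|F\|. \tag{2.1}
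$$
For $F$ that is 2-periodic in $x$, the $W^{2,1}_9$ estimate and the parabolic Sobolev embedding [8] give
$$
\|\partial_x\mathcal GF\|_*\le C_T\|F\|_{L^9((0,2)\times(0,T))}. \tag{2.2}
$$
These estimates hold uniformly when $P_t$ is replaced by $P_{\nu t}$ with $1\le\nu\le2$.

We also use maximal regularity. If $y_t-\varepsilon y_{xx}=F$ on $I\times(0,T)$ with zero initial and boundary values, then
$$
\|y_t\|_{L^9}\le C\|F\|_{L^9}. \tag{2.3}
$$
For $\varepsilon=1$ the constant is independent of $T$ (see [2, Appendix A]). By rescaling time, it is also independent of $\varepsilon$.

Consider a solution of $(P_\varepsilon)$ or $(P_0)$, and put $\nu=1+\varepsilon$. **We extend $\rho$ oddly and $\kappa$ evenly to 2-periodic functions of $x$.** The symbols $k$ and $w$ are used only on $\bar I$. The equation $\rho_t=\nu\rho_{xx}-\tau\kappa_x$ then holds on $\mathbb R$, and $\rho_{xx}$ is bounded on finite time intervals. Hence
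$$
\rho(t)=P_{\nu t}\rho^0-\tau\int_0^t\partial_xP_{\nu s}\kappa(t-s)\,ds .
$$
Differentiating in $t$ gives
$$
J(t)=P_{\nu t}J^0-\tau\int_0^t\partial_xP_{\nu s}\kappa_t(t-s)\,ds,\qquad J^0=\nu\rho^0_{xx}-\tau\kappa^0_x. \tag{2.4}
$$
In particular $J$ is continuous for $t>0$.

Landau's inequality $\|F_x\|^2\le C\|F\|\|F_{xx}\|$, applied to $\rho(t)-\rho(s)$, gives
$$
|u(x,t)-u(x',s)|\le C\big(|x-x'|+|t-s|^{1/2}\big), \tag{2.5}
$$
where $C$ depends only on bounds for $J$ and $\rho_{xx}$. Thus $\rho\in C^1$ for $t>0$. By weak-$*$ closedness, $U(t)\in X$ for every $t$, so we may restart a solution at any time.

## 3. Estimates uniform in $\varepsilon$

**Lemma 5.** *Let $U^0\in X$ and $0<\varepsilon\le1/2$. There is an $\varepsilon$-regular datum $U^{0,\varepsilon}$ such that, with $C=C(\tau,M(U^0))$,*
$$
\|U^{0,\varepsilon}-U^0\|\le C\varepsilon,\qquad M(U^{0,\varepsilon})+\varepsilon\|\kappa^{0,\varepsilon}_{xx}\|\le C,\qquad m(U^{0,\varepsilon})\ge(1-\varepsilon)^2m(U^0).
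$$

*Proof.* Extend the initial densities $\theta_0^\pm$ evenly and 2-periodically. Let $\omega_\varepsilon$ be an even nonnegative mollifier of width $\varepsilon$, and put
$$
\tilde\theta^\pm=(1-\varepsilon)\,\theta_0^\pm*\omega_\varepsilon+\varepsilon/2 .
$$
These functions have mass $1/2$ on $I$ and zero derivative on $\partial I$.

Fix $\zeta\in C_c^\infty([0,1/2))$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $\int\zeta=0$. Set
$$
\theta^\pm=\tilde\theta^\pm\pm\frac{\tau h}{1+\varepsilon}\Big[\tilde\theta^\pm(0)\,\zeta\Big(\frac xh\Big)-\tilde\theta^\pm(1)\,\zeta\Big(\frac{1-x}h\Big)\Big],
$$
with $h\le1$ so small that the correction is at most $\varepsilon/4$ in absolute value. The primitives define an $\varepsilon$-regular datum.

The derivative of the correction is bounded independently of $h$, and the even extension of $u^0$ is Lipschitz. This gives the first two estimates. The third follows from $\theta^\pm\ge(1-\varepsilon)\theta_0^\pm*\omega_\varepsilon$ and the Cauchy–Schwarz inequality. ∎

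**Lemma 6.** *Let $0<\varepsilon\le1$, and let $U$ be a solution from Theorem 0 with $M(U^0)+\varepsilon\|\kappa^0_{xx}\|\le M_0$. Then, on $[0,T]$,*
$$
\|J\|_*+\|\kappa_t\|_{L^9(I\times(0,T))}+\sup_{t\le T}M(U(t))\le C(\tau,M_0,T). \tag{3.1}
$$
*Moreover, for all $t\geq 0$,*
$$
m(U(t))\ge e^{-\tau^2t/2}m(U^0), \tag{3.2}
$$
$$
1+\|w(t)\|\le(1+\|w(0)\|)\exp\int_0^t\big(2\|J(s)\|^2+|\tau|\|J(s)\|\big)\,ds. \tag{3.3}
$$

*Proof.* **The flux.** We have $\nu u_x=J+\tau k$, $\int_Iu=0$ and $\int_Ik=1$. Hence
$$
\|u(t)\|\le\|J(t)\|+|\tau|. \tag{3.4}
$$
The first equation of $(P_\varepsilon)$ can be written as
$$
\kappa_t-\varepsilon\kappa_{xx}=\frac1\nu\Big(\frac uk\,J-\varepsilon\tau u\Big). \tag{3.5}
$$
Since $|u|\le k$, the right side is bounded by $C(1+\|J(t)\|)$. Applying (2.3) to $\kappa-\kappa^0$ gives
$$
\|\kappa_t\|_{L^9(I\times(0,t))}^9\le C+C\int_0^t\|J(s)\|^9\,ds\qquad(t\le T).
$$
By (2.4) and (2.2), $\|J(t)\|\le C+C\|\kappa_t\|_{L^9(I\times(0,t))}$. Gronwall's lemma bounds both quantities. Then (2.1), (2.2) and (2.4) bound $\|J\|_*$.

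**The product of the densities.** Put $\ell=\log w$ and $q^\pm=\theta_x^\pm/\theta^\pm$. The zero-flux conditions read $\varepsilon q^\pm\pm v=0$, so $\ell_x=q^++q^-=0$ on $\partial I$. In the equation for $\ell$ the terms $v_x$ cancel:
$$
\ell_t=\varepsilon\ell_{xx}+\varepsilon\big((q^+)^2+(q^-)^2\big)+v\,(q^+-q^-).
$$
At a spatial extremum of $\ell$ on $\bar I$ we have $\ell_x=0$, and $\ell_{xx}$ has the usual sign, also at an endpoint. At such a point $q^+=-q^-=:q$, so $u_x=qk$, $v=q-\tau$ and $J/k=\nu q-\tau$. Therefore
$$
\ell_t-\varepsilon\ell_{xx}=2q(\nu q-\tau)=\frac2\nu\,\frac Jk\Big(\frac Jk+\tau\Big).
$$
At a minimum this gives $\ell_t\ge-\tau^2/2$. At a maximum, since $w\le k^2$, it gives
$$
w_t\le2J^2+2|\tau||J|\sqrt w\le(2J^2+|\tau||J|)(1+w).
$$
The spatial extrema are locally Lipschitz in $t$. At almost every $t$, their derivatives equal the time derivative at an extremal point. This proves (3.2) and (3.3).

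Finally, $k^2=w+u^2$ and $\nu\rho_{xx}=J+\tau k$ complete the proof of (3.1). ∎

## 4. Decay of the flux and existence

**Lemma 7.** *If a solution of $(P_0)$ satisfies $|\kappa_t|\le|J|$ a.e., then $\|J(t)\|\le C(\tau)e^{-\lambda t}\|J^0\|$.*

*Proof.* By (2.4), $J$ is the energy solution, in $L^2(0,T;H_0^1(I))\cap H^1(0,T;H^{-1}(I))$, of $J_t=(J_x-\tau\kappa_t)_x$. The weight
$$
\chi(x)=1+\cosh(\mu/2)-\cosh\big(\mu(x-\tfrac12)\big)
$$
satisfies $1\le\chi\le\cosh(\mu/2)$ and $\chi''+|\tau||\chi'|\le-\mu\le-\lambda\chi$.

Let $h(s)=\sqrt{s^2+\gamma^2}-\gamma$, so that $|h'|\le1$ and $0\le s^2h''(s)\le\gamma$. Testing with $\chi h'(J)$ gives
$$
\begin{aligned}
\frac d{dt}\int_I\chi h(J)&=-\int_I(J_x-\tau\kappa_t)\big(\chi h''(J)J_x+\chi'h'(J)\big)\\
&\le\frac{\tau^2}4\int_I\chi h''(J)J^2+\int_I\chi''h(J)+|\tau|\int_I|\chi'||J| .
\end{aligned}
$$
Integrate between any two times and let $\gamma\to0$. It follows that $\|J(t)\|_{L^1(I)}\le Ce^{-\lambda t}\|J^0\|$.

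For $t_0\ge0$ and $0<t\le1$, formula (2.4) gives
$$
\|J(t_0+t)\|\le\min\big\{\|J(t_0)\|,\ Ct^{-1/2}\|J(t_0)\|_{L^1(I)}\big\}+C|\tau|\int_0^t\frac{\|J(t_0+s)\|}{\sqrt{t-s}}\,ds .
$$
Take the supremum over $t\le t_1$, first without and then with the weight $\sqrt t$. For small $t_1=t_1(\tau)$ the integral is absorbed in both cases. We obtain
$$
\sup_{t\le t_1}\|J(t)\|\le2\|J^0\|,\qquad \|J(t_0+t_1)\|\le C\|J(t_0)\|_{L^1(I)} .
$$
Together with the $L^1$ decay, this proves the lemma. ∎

**Proof of Theorem 1(a).** Let $U^\varepsilon$ solve $(P_\varepsilon)$ with the data of Lemma 5. By (3.1), Morrey's embedding, Landau's inequality and the Arzelà–Ascoli theorem, there is a subsequence along which, for all $0<t_0<T$:

- $U^\varepsilon\to U$ and $u^\varepsilon\to u$ uniformly on $\bar I\times[0,T]$;
- $J^\varepsilon\to J$ uniformly on $\bar I\times[t_0,T]$;
- $k^\varepsilon(t)\to k(t)$ weakly-$*$ for every $t$.

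The initial and boundary conditions, the inequality $k\ge|u|$ and the linear equation pass to the limit. Since $\varepsilon\kappa^\varepsilon_{xx}\to0$ in distributions, (3.5) gives $|\kappa_t|\le|J|$. So $U$ is Lipschitz on $\bar I\times[0,T]$.

As usual, it suffices to check the viscosity inequalities for smooth $\psi$ and strict extrema. If $\kappa-\psi$ has a strict local maximum, then $\kappa^\varepsilon-\psi$ has local maxima converging to it. At those points $\psi_x=k^\varepsilon>0$, and $(P_\varepsilon)$ gives
$$
\psi_t\psi_x\le\varepsilon\psi_x\psi_{xx}+u^\varepsilon(J^\varepsilon-\varepsilon u_x^\varepsilon).
$$
In the limit, $\psi_t\psi_x\le uJ$. Minima are treated in the same way. Thus $U$ is a solution.

Bounds of the form $\sqrt{c_1+(u^\varepsilon)^2}\le k^\varepsilon\le\sqrt{c_2+(u^\varepsilon)^2}$ survive the convergences above. Hence (3.2)–(3.4) hold for $U$. By Lemma 7, the integral in (3.3) is bounded independently of $t$. This bounds $M(U(t))$ uniformly in time.

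A Lipschitz viscosity solution satisfies its equation a.e., so $\kappa_t=uJ/k$ a.e. on $\{k>0\}$. Almost everywhere on $\{k=0\}$ we have $u=0$, hence $u_x=0$, $J=0$ and $\kappa_t=0$. Therefore
$$
\tfrac12(\kappa\pm\rho)_t=\pm v\theta^\pm\quad\text{a.e.}
$$
With (1.2), this gives $\frac d{dt}\int_I\theta^\pm\xi=\mp\int_Iv\theta^\pm\xi'$ for all $\xi\in C^1(\bar I)$. This is the weak form of (1.1) with zero flux. ∎

## 5. The comparison estimate

### 5.1 A commutator lemma

For $\eta>0$, $T\le1$ and $F\in L^\infty(\mathbb R\times(0,T))$, define
$$
\mathcal AF(t)=\int_0^t\partial_x^2P_{s+\eta^2}F(t-s)\,ds,\qquad
\mathcal RF(t)=\int_0^t\frac s{s+\eta^2}\,P_{s+\eta^2}F(t-s)\,ds .
$$
The operator $\mathcal A$ is not bounded on $L^\infty$ uniformly in $\eta$. The next lemma shows that $b\,\mathcal AF$ is nevertheless a time derivative up to a uniformly bounded error.

**Lemma 8.** *The function $\mathcal RF$ is $C^1$ in $(x,t)$ and smooth in $x$. With an absolute constant $C$,*
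$$
\|\mathcal RF\|+\|\partial_x\mathcal RF\|+\eta\|\partial_x^2\mathcal RF\|\le C\sqrt T\,\|F\|, \tag{5.1}
$$
$$
\|\partial_t\mathcal R(bF)-b\,\mathcal AF\|\le C\|b\|_*\|F\|. \tag{5.2}
$$

*Proof.* Estimate (5.1) follows from (2.1) and $\eta/(s+\eta^2)\le s^{-1/2}$.

The kernel $R(x,s)=\frac s{s+\eta^2}G(x,s+\eta^2)$ vanishes at $s=0$. So $\partial_t\mathcal RF$ is the convolution of $F$ with the integrable kernel $R_s$, and is continuous. Moreover,
$$
\|R_s(\cdot,s)-G_{xx}(\cdot,s+\eta^2)\|_{L^1(\mathbb R)}\le\frac{C\eta^2}{(s+\eta^2)^2},
$$
and the integral of the right side over $s>0$ is $C$. Thus $\|\partial_t\mathcal R(bF)-\mathcal A(bF)\|\le C\|b\|\|F\|$. Finally,
$$
\begin{aligned}
|\mathcal A(bF)-b\mathcal AF|(x,t)&\le\|b\|_*\|F\|\,t^{-1/3}\int_0^t\!\!\int_{\mathbb R}|G_{xx}(\xi,s+\eta^2)|\big(|\xi|^{2/3}+s^{1/3}\big)\,d\xi\,ds\\
&\le C\|b\|_*\|F\|\,t^{-1/3}\int_0^ts^{-2/3}\,ds\le C\|b\|_*\|F\|.\qquad∎
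\end{aligned}
$$

### 5.2 The main estimate

**Proposition 9.** *Let $K\ge1$. There are $T_0\in(0,1]$ and $C$, depending only on $K$ and $\tau$, with the following property. Let $T\le T_0$ and $0<\varepsilon\le1$. Let $U$ be any solution of $(P_0)$, and let $U^\varepsilon$ be a solution from Theorem 0 or a time translate of one. Suppose that, on $I\times(0,T)$,*
$$
|J|,\ |\kappa_t|,\ k\le K,\qquad K^{-1}\le k^\varepsilon\le K,
$$
*and that $\|J^\varepsilon\|_*\le K$. Then*
$$
\sup_{t\le T}\|U^\varepsilon(t)-U(t)\|\le C\big(\|U^\varepsilon(0)-U(0)\|+\sqrt\varepsilon\big).
$$

*Proof.* Let $T\le1$. All constants, including those in $O(\cdot)$, depend only on $K$ and $\tau$. The functions $u,u^\varepsilon,u_x,u_x^\varepsilon$ are bounded. By (2.1), (2.4) and (2.5), $\|u\|_*+\|J\|_*\le C$.

Put
$$
r=\rho^\varepsilon-\rho,\qquad z=\kappa^\varepsilon-\kappa,\qquad D=\sup_{t\le T}\|z(t)\|,
$$
$$
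d_0=\|U^\varepsilon(0)-U(0)\|,\qquad \delta=d_0+\sqrt\varepsilon+\sqrt T\,D .
$$

**Step 1. Estimates on $r$.** We have $r_t-r_{xx}=f_x$, where $f=-\tau z+\varepsilon u^\varepsilon$. Hence, by (2.1),
$$
\|f\|\le C\delta/\sqrt T,\qquad r=P_t\,r(0)+\partial_x\mathcal Gf,\qquad \|r\|_*\le C\delta. \tag{5.3}
$$
It therefore suffices to prove
$$
D\le C\delta. \tag{5.4}
$$
Indeed, if $C\sqrt{T_0}\le1/2$, the term $\sqrt T\,D$ is then absorbed, and (5.3) bounds $r$. Since $D\le1$, in proving (5.4) we may assume that $\delta$ is smaller than a constant $\delta_0(K,\tau)\le 1$.

We claim that
$$
r_x^2\le C\delta,\qquad |r_xr_t|\le C\delta\,t^{-2/3}. \tag{5.5}
$$
The first bound is Landau's inequality. For the second, compare $r_x$ with a difference quotient of step $h=\delta^{3/4}$:
$$
|r_x|\le C\delta t^{-1/3}h^{-1/3}+Ch\le C\delta^{3/4}t^{-1/3}.
$$
If $t>\delta$, compare $r_t$ with the backward difference quotient of step $\delta$. The bounds $\|r\|_*\le C\delta$ and $\|r_t\|_*\le C$ give $|r_t|\le C(\delta/t)^{1/3}$. For $t\le\delta$ this holds because $r_t$ is bounded. Multiplying the two estimates proves (5.5).

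**Step 2. Smoothing.** Let $\eta\in[\delta,1]$. It will be fixed in Step 4, and the constants until then do not depend on it. Write $\bar F=P_{\eta^2}F$. Then
$$
|u-\bar u|+|r_x-\bar r_x|\le C\eta,\qquad \|\bar u\|_*+\|\bar u_x\|+\eta\|\bar u_{xx}\|\le C,\qquad \bar u_t=\bar J_x .
$$
From (5.3) and (2.4),
$$
r_x=\mathcal Af+O(\eta t^{-1/2}),\qquad \bar u_t=-\tau\mathcal A\kappa_t+O(t^{-1/2}). \tag{5.6}
$$
Formula (2.4) also gives, for $h>0$,
$$
\|\partial_x^2P_hJ(t)\|\le\frac C{t+h}+C\int_0^t(s+h)^{-3/2}ds\le C(th)^{-1/2}.
$$
Taking $h=\eta^2$ gives $|\bar J_{xx}|\le C\eta^{-1}t^{-1/2}$. Integrating over $0<h<\eta^2$ gives $|J-\bar J|\le C\eta t^{-1/2}$.

Put $a=uJ$. If $|x-y|=O(\eta)$, then $a(x,t)-a(y,t)=\bar u(x,t)\big(J(x,t)-J(y,t)\big)+O(\eta)$. Taylor's formula for $\bar J$ now yields
$$
a(x,t)-a(y,t)=(x-y)\,(\bar u\bar u_t)(x,t)+O(\eta t^{-1/2})\qquad\text{when }|x-y|=O(\eta). \tag{5.7}
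$$

**Step 3. The corrector.** Fix $g\in C_c^\infty(\mathbb R)$ with $g(s)=s^{-1/2}$ on $[(3K)^{-2},(3K)^2]$. In the rest of this proof, $w\in\mathbb R$ is an independent variable. Set
$$
\beta(w,u)=u\,g(w+u^2),\qquad b(w,x,t)=\beta_u(w,\bar u(x,t)).
$$
Then $\|b(w,\cdot,\cdot)\|_*\le C$, the $w$-derivatives of $b$ are bounded, and $b=0$ for $|w|\ge C$. Define
$$
N(w,\cdot,\cdot)=\mathcal R\big[b(w,\cdot,\cdot)\,(Jf+\tau r\kappa_t)\big].
$$
This function is $C^1$, is smooth in $(w,x)$, and vanishes for $|w|\ge C$. By (5.1) and (5.3),
$$
|\partial_w^jN|+|\partial_w^jN_x|\le C\delta\quad(j=0,1,2),\qquad |N_{xx}|\le C. \tag{5.8}
$$
Apply (5.2) to the pairs $(bJ,f)$ and $(br,\kappa_t)$. It gives
$$
N_t=bJ\,\mathcal Af+\tau br\,\mathcal A\kappa_t+O(\delta/\sqrt T).
$$
By (5.6), and since $t\le T$,
$$
N_t=b\,(Jr_x-r\bar u_t)+O(\eta t^{-1/2}). \tag{5.9}
$$

**Step 4. The test function.** Fix a sign $\sigma\in\{1,-1\}$. Define
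$$
\Sigma(w,x,t)=-\frac{\sigma\eta}2\,w+\beta(w,\bar u)\,r+N(w,x,t),\qquad S(p,x,t)=\Sigma(p^2-\bar u^2,x,t),
$$
where $\bar u$ and $r$ are evaluated at $(x,t)$. Thus $S=-\sigma\eta p^2/2+E$, with
$$
E=\frac{\sigma\eta}2\bar u^2+g(p^2)\,\bar u\,r+N(p^2-\bar u^2,x,t).
$$
The last two terms vanish for $|p|\ge C$. By Steps 1–3,
$$
|E|\le C\eta,\qquad |E_p|+|E_{pp}|\le C_1\delta,\qquad S_x=g(p^2)\,\bar u\,r_x+O(\eta). \tag{5.10}
$$
Also $S_x$ is Lipschitz in $(p,x)$ with constant $C$. Here we use (5.8), $|r_{xx}|\le C$, and the fact that each occurrence of $\bar u_{xx}$ in $S_{xx}$ is multiplied by a factor $O(\eta)$.

Now fix $\eta=\max(1,2C_1)\,\delta$. By (5.5) and (5.10), $|S_x|\le C\sqrt\eta$. Choose $\delta_0$ so small that $\eta\le1$ and $|S_x|\le1/(2K)$.

Define
$$
\varphi(x,y,t)=\max_{p\in\mathbb R}\ \sigma\big[p(x-y)+S(p,x,t)\big].
$$
Since $\sigma S_{pp}\le-\eta/2$, the maximizer $p=p(x,y,t)$ is unique and continuous. It is determined by
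$$
x-y=-S_p=\sigma\eta p-E_p, \tag{5.11}
$$
and is therefore Lipschitz in $x$ with constant $C/\eta$. So $\varphi$ is continuous for $t\ge0$ and $C^1$ for $t>0$, with
$$
\varphi_x=\sigma(p+S_x),\qquad \varphi_y=-\sigma p,\qquad \varphi_t=\sigma S_t .
$$
In particular, $\varphi_x$ is Lipschitz in $x$ with constant $C/\eta$. Finally, $|E|\le C\eta$ gives
$$
\varphi=\frac{(x-y)^2}{2\eta}+O(\eta). \tag{5.12}
$$

**Step 5. Doubling the space variable.** Let $\Lambda(t)=A\eta t^{1/3}+\gamma/(T-t)$, where $\gamma>0$ and $A$ is a large constant. The function
$$
\Phi(x,y,t)=\sigma\big(\kappa^\varepsilon(x,t)-\kappa(y,t)\big)-\varphi(x,y,t)-\Lambda(t)
$$
attains its maximum over $\bar I^2\times[0,T)$ at some point $(x,y,t)$.

If $t=0$, or $x\in\partial I$, or $y\in\partial I$, then $|\kappa^\varepsilon(x,t)-\kappa(y,t)|\le d_0+K|x-y|$. In these cases (5.12) gives
$$
\max\Phi\le C\eta. \tag{5.13}
$$

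Suppose instead that $t>0$ and $x,y\in I$. Maximality in $x$ gives
$$
k^\varepsilon(x,t)=p+S_x,\qquad \sigma\kappa_{xx}^\varepsilon(x,t)\le C/\eta. \tag{5.14}
$$
Thus $p\in[1/(2K),2K]$, and $|x-y|\le C\eta$ by (5.11). At $w=p^2-\bar u^2$ we then have
$$
g(p^2)=\frac1p,\qquad \beta=\frac{\bar u}p,\qquad b=\frac1p-\frac{\bar u^2}{p^3}.
$$
Use the test function $\psi(y',t')=\kappa^\varepsilon(x,t')-\sigma\varphi(x,y',t')-\sigma\Lambda(t')$. At $(y,t)$, the function $\kappa-\psi$ has a minimum if $\sigma=1$ and a maximum if $\sigma=-1$. Since $\psi_y=p>0$, the viscosity inequality gives in both cases
$$
\Lambda'(t)\le\sigma\Big(\kappa_t^\varepsilon(x,t)-S_t-\frac{a(y,t)}p\Big). \tag{5.15}
$$

**Step 6. The cancellation.** Functions without arguments are evaluated at $(x,t)$. By $(P_\varepsilon)$ and (5.14),
$$
\kappa_t^\varepsilon=\varepsilon\kappa^\varepsilon_{xx}+\frac{u^\varepsilon J^\varepsilon}{p+S_x}+O(\varepsilon).
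$$
We expand the numerator exactly, and the denominator using (5.10) and $S_x^2\le C\eta$:
$$
u^\varepsilon J^\varepsilon=a+ur_t+Jr_x+r_xr_t,\qquad \frac1{p+S_x}=\frac1p-\frac{\bar u\,r_x}{p^3}+O(\eta).
$$
Multiplying, and using (5.5) and $u-\bar u=O(\eta)$, we obtain
$$
\kappa_t^\varepsilon=\varepsilon\kappa_{xx}^\varepsilon+\frac{a(x,t)}p+\frac{\bar u}p\,r_t+bJr_x+O(\eta t^{-2/3}). \tag{5.16}
$$

On the other hand, $S_t=\Sigma_t-2\bar u\bar u_t\Sigma_w$. By (5.11), $2p\Sigma_w=S_p=-(x-y)$. Hence
$$
S_t=\frac{\bar u}p\,r_t+b\,\bar u_t\,r+N_t+\frac{(x-y)\,\bar u\bar u_t}p .
$$
Inserting (5.9) and (5.7) gives
$$
S_t=\frac{\bar u}p\,r_t+bJr_x+\frac{a(x,t)-a(y,t)}p+O(\eta t^{-1/2}). \tag{5.17}
$$

Substitute (5.16) and (5.17) into (5.15). All the displayed terms cancel except $\varepsilon\kappa^\varepsilon_{xx}$. By (5.14) and $\varepsilon\le\eta^2$,
$$
\frac A3\,\eta t^{-2/3}\le\sigma\varepsilon\kappa_{xx}^\varepsilon+C\eta t^{-2/3}\le C_2\,\eta t^{-2/3}.
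$$
The constant $C_2$ does not depend on $A$ or $\gamma$. Choosing $A>3C_2$ gives a contradiction.

So (5.13) holds. Evaluate $\Phi$ on the diagonal $x=y$, use (5.12), and let $\gamma\to0$. This gives $\sigma z\le C\eta$ for both signs $\sigma$, which is (5.4). ∎

## 6. Uniqueness, stability and the inviscid limit

Fix $T>0$. Let $U$ be any solution of $(P_0)$, and let $U^\varepsilon$ have data as in Theorem 2. By Lemma 6 and $k^\varepsilon\ge\sqrt{w^\varepsilon}$, the bounds required in Proposition 9 hold on $[0,T]$. The constant $K$ depends only on $\tau,M_0,m_0,T$ and the Lipschitz constant of $U$.

The same bounds hold after moving the initial time forward, because this only decreases the weight in $\|\cdot\|_*$. Applying Proposition 9 on consecutive intervals of length at most $T_0$ gives
$$
\sup_{t\le T}\|U^\varepsilon(t)-U(t)\|\le C(K,\tau,T)\big(\|U^{0,\varepsilon}-U(0)\|+\sqrt\varepsilon\big). \tag{6.1}
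$$

**Proof of Theorem 1(b).** Given $U^0\in X_+$, take $U^{0,\varepsilon}$ from Lemma 5. By (6.1), every solution with datum $U^0$ is the limit of the same family $U^\varepsilon$. Hence there is only one. ∎

**Proof of Theorem 2.** By uniqueness, $U$ is the solution of Theorem 1(a). Its Lipschitz constant is therefore controlled by $\tau$ and $M_0$, and (6.1) is the stated estimate.

For optimality, take $\tau=0$ and $\rho^0=0$. Let $\kappa^0$ be piecewise affine with two different positive slopes $k_1,k_2$. The solution of $(P_0)$ is stationary. With the data of Lemma 5 we have $\rho^\varepsilon=0$ and $\kappa^\varepsilon_t=\varepsilon\kappa^\varepsilon_{xx}$. At the corner of $\kappa^0$, for fixed $t>0$, the heat kernel gives
$$
|\kappa^\varepsilon-\kappa^0|=|k_2-k_1|\sqrt{\varepsilon t/\pi}+O(\varepsilon).\qquad∎
$$

**Proof of Theorem 1(c).** Apply Theorem 2 to $U$ and to the approximations of $\tilde U^0$ from Lemma 5, and let $\varepsilon\to0$. ∎

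## 7. Proof of Theorem 3

**(a)** By Lemma 7, $|\kappa_t|\le|\rho_t|\le Ce^{-\lambda t}\|J^0\|$. So $U(t)$ converges uniformly, at the stated rate, to some $U^\infty$. The uniform bound on $M(U(t))$ gives $U^\infty\in X$, and $J(t)\to0$ gives $U^\infty\in\mathcal E$.

The function $u-\tau(\kappa-\int_I\kappa)$ has mean zero and derivative $J$, so it is bounded by $\|J(t)\|$. This gives the estimate for $u-u^\infty$.

For the last assertion we may assume $\tau>0$, since the case $\tau=0$ is trivial and $(\rho,\tau)\mapsto(-\rho,-\tau)$ is a symmetry. At an equilibrium, $u_x=\tau k\ge\tau|u|$. So both $e^{\tau x}u$ and $e^{-\tau x}u$ are nondecreasing, and
$$
\tau\int_d^{1-d}k=u(1-d)-u(d)\le e^{-\tau d}\big(u(1)-u(0)\big)=\tau e^{-\tau d}.
$$

**(b)** A test function touching a time-independent function has $\psi_t=0$ at the contact point. So every element of $\mathcal E$ is a stationary solution.

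Perturb $\kappa^*_\tau$ by any function that is small in $W^{1,\infty}$ and vanishes on $\partial I$. Define $\rho$ by $\rho(0)=0$ and $\rho_x=\tau(\kappa-\int_I\kappa)$. The result lies in $\mathcal E\cap X_+$, which is therefore infinite dimensional.

For data in $X(M_0,m_0)$, part (a) and Theorem 1(c) give, for every $T$,
$$
\|U^\infty-\tilde U^\infty\|\le C_T\|U^0-\tilde U^0\|+Ce^{-\lambda T}.
$$
This proves uniform continuity.

**(c)** Put $\tau'=\tau/(1+\varepsilon)$, and let $\theta_*^\pm$ be the densities of $U^*_{\tau'}$. Define
$$
H=\sum_\pm\int_I\theta^\pm\log\frac{\theta^\pm}{\theta^\pm_*},\qquad g^\pm=\partial_x\log\frac{\theta^\pm}{\theta_*^\pm}.
$$
The fluxes in (1.1) equal $\varepsilon\theta^\pm g^\pm\pm\theta^\pm(u_x/k-\tau')$, and $\theta^+g^+-\theta^-g^-=u_x-\tau'k$. Therefore
$$
H'=-\varepsilon\sum_\pm\int_I\theta^\pm(g^\pm)^2-\int_I\frac{(u_x-\tau'k)^2}k .
$$
A density on $I$ that is bounded above and below by positive constants satisfies a logarithmic Sobolev inequality [9]. Applied to $\theta_*^\pm$, it gives $H\le C\sum_\pm\int_I\theta^\pm(g^\pm)^2$. Hence $H(t)\le e^{-\varepsilon t/C}H(0)$. By Pinsker's inequality, $\theta^\pm\to\theta^\pm_*$ exponentially in $L^1$, so $U^\varepsilon(t)\to U^*_{\tau'}$ exponentially in $\|\cdot\|$.

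Finally, take $U^0\in\mathcal E\cap X_+$ with $U^0\ne U_\tau^*$, and use the data of Lemma 5. Then
$$
\lim_{t\to\infty}\lim_{\varepsilon\to0}U^\varepsilon(t)=U^0\ne U^*_\tau=\lim_{\varepsilon\to0}\lim_{t\to\infty}U^\varepsilon(t).\qquad∎
$$

## 8. Proof of Theorem 4

Write $U^*_\tau=(\rho^*,\kappa^*)$ and fix $x_0\in I$. Choose $\zeta\in C_c^\infty(I)$, small in $C^2$, such that
$$
u_0:=\rho^*_x(x_0)+\zeta'(x_0)\ne0,\qquad J_0:=\zeta''(x_0)\ne0 .
$$
Choose a nonzero $\xi\in C_c^\infty(\mathbb R)$, also small in $C^2$. For large $n$ set
$$
\rho_n^0=\rho^*+\zeta+\tau n^{-2}\xi\big(n(x-x_0)\big),\qquad \kappa_n^0=\kappa^*+n^{-1}\xi'\big(n(x-x_0)\big).
$$
These data lie in a fixed set $X(M_0,m_0)$, equal $U^*_\tau$ near $\partial I$, and are as close to $U^*_\tau$ as we wish. Their initial flux is $J^0=\zeta''$ for every $n$.

The function
$$
c_0(y)=\frac{u_0J_0}{\big(\kappa_x^*(x_0)+\xi''(y)\big)^2}
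$$
is nonconstant and takes the same value near $+\infty$ and $-\infty$. So there are $y_1<y_2$ with $c_0(y_1)>c_0(y_2)$.

Suppose that the densities of the $n$-th solution are $C^1$ on $I\times[0,T]$. Then $J=u_x-\tau k$ and $J_x=u_t$ are continuous there. The equations $u_t=J_x$ and $k_t=(uJ/k)_x$ hold classically, and give
$$
w_t+c\,w_x=\frac{2w\,u_xJ}{k^2},\qquad c=\frac{uJ}{w+u^2}.
$$
By Theorem 1(a), both $c$ and the right side are bounded on $I\times[0,T]$ uniformly in $n$.

Let $X_i(t)$ solve $\dot X_i=c(X_i,t)$ with $X_i(0)=x_0+y_i/n$. These two curves stay in $I$ for a time independent of $n$. They cannot meet, because $c_x$ is continuous.

Along each curve, $w$ changes by $O(t)$. By (2.5), $u=u_0+O(n^{-1}+\sqrt t)$ there. By (2.4), $J=J_0+O(n^{-1}+\sqrt t)$ there. Therefore
$$
\dot X_i(t)=c_0(y_i)+O(n^{-1}+\sqrt t),
$$
uniformly in $n$. For a small fixed $t\in(0,T]$ and all large $n$, it follows that
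$$
X_2(t)-X_1(t)\le\frac{y_2-y_1}n-\frac t2\big(c_0(y_1)-c_0(y_2)\big)<0 .
$$
The curves have crossed, which is a contradiction. ∎
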